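\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pop}{\mathrm{pop}^{\downarrow}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tors}{\mathsf{tors}}

\title{Pop-Stack Fans and Demonet's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pop-stack operator of a lattice of torsion classes sends a chamber of the $g$-fan to the opposite chamber around one of its faces. We call a nonsingular fan with this local symmetry a \emph{pop-stack fan}. Demonet's conjecture predicts that a $g$-fan containing every lattice point is finite. We show that its analogue for pop-stack fans fails even when every rational plane is covered by finitely many cones. Our example is an explicit self-similar fan in $\RR^3$ that misses exactly one ray. Each of its ray links is the $g$-fan of a $\tau$-tilting finite algebra, and it obeys the size bound that finite dimensionality imposes on bricks. We do not know whether it comes from an algebra, so the conjecture itself remains open.

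We also answer a question of Barnard, Defant, and Hanson. A finite lattice whose pop-stack orbits have size at most $4$ can have a lattice quotient with an arbitrarily long orbit, and $4$ is the smallest number with this property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pop-stack and $g$-fans}
Let $L$ be a finite lattice. Its \emph{pop-stack operator} $\pop_L$ sends $x$ to the meet of $x$ and its lower covers. Barnard, Defant, and Hanson \cite{BDH} studied this operator on the lattice $\tors\Lambda$ of torsion classes of a $\tau$-tilting finite algebra $\Lambda$, and they identified it with a simultaneous mutation of bricks. In the $g$-fan $\Sigma(\Lambda)$, this mutation takes a chamber to the chamber opposite to it in the link of a face. Every link of a $g$-fan has such an opposite pair, because it is again a $g$-fan \cite{Jasso,AHIKM1}. We take this property as the definition of a \emph{pop-stack fan} (Definition~\ref{def:pop}).

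A basic problem about $\tors\Lambda$ is to decide when it is finite. Finiteness is equivalent to completeness of $\Sigma(\Lambda)$ \cite{DIJ,AsaiWalls}. \emph{Demonet's conjecture}, which originates in \cite[Question~3.49]{Demonet}, says that it is enough for $\Sigma(\Lambda)$ to contain every lattice point. Mousavand and Paquette \cite{MP} recently proved that this conjecture implies the second brick-Brauer--Thrall conjecture.

\subsection{A punctured fan}
How much of Demonet's conjecture is combinatorial? In $\RR^2$, repeated mediant subdivision toward an irrational ray produces an infinite pop-stack fan that contains every lattice point, so some algebraic input is needed in rank two. One might hope that no other input is needed: first show that each rational plane is covered by finitely many cones, and then pass from planes to the whole space using the structure of the links. This hope has some support, since opposite chambers are a much stronger constraint in higher rank. For instance, there are infinitely many crystallographic arrangements of rank two but only $55$ irreducible ones of rank three \cite{CH}.

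Our main result shows that the second step of this strategy cannot work.

\begin{theorem}\label{thm:main}
Let $\theta$ be a positive eigenvector of
\[
M=\begin{pmatrix}12&4&71\\3&0&16\\4&1&23\end{pmatrix}\in\mathrm{SL}_3(\ZZ).
\]
There is an infinite pop-stack fan $\Sigma$ in $\RR^3$ with the following properties.
\begin{enumerate}[(1)]
\item The support of $\Sigma$ is $\RR^3\setminus\RR_{>0}\theta$.
\item Every rational plane is covered by finitely many cones of $\Sigma$. In particular, the support contains $\ZZ^3$.
\item The link of every ray is the $g$-fan of a $\tau$-tilting finite algebra, and these links have bounded size.
\item There is a constant $c$ such that $\|d_i\|\le c\|g_i\|$ for all $i$ whenever $g_1,g_2,g_3$ are the primitive generators of a chamber and $d_1,d_2,d_3$ is the dual basis. In fact, $\max_i\|d_i\|/\|g_i\|$ tends to $0$ along every sequence of distinct chambers.
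\end{enumerate}
\end{theorem}

The inequality in (4) holds in the $g$-fan of every finite-dimensional algebra (Proposition~\ref{prop:size}), so adding this numerical consequence of finite dimensionality does not repair the strategy. We stress that Theorem~\ref{thm:main} neither proves nor disproves Demonet's conjecture. An algebra with $g$-fan $\Sigma$ would be a counterexample, and we have been unable to construct one or to rule one out.

The closest earlier work is that of Aoki, Higashitani, Iyama, Kase, and Mizuno. They introduced sign-coherent fans \cite{AHIKM1}, realized all complete ones of rank two by algebras \cite{AHIKM2}, and classified the convex $g$-fans of rank three \cite{AHIKM3}. Building an infinite fan by iterating a subdivision with an integer matrix is familiar from toric Kato manifolds \cite{IOPR}. The new ingredient here is a finitely supported subdivision of the triangular grid that preserves the pop-stack condition and contains another copy of the region it modifies. Part of it imitates the pattern of chambers near the limiting ray in the $g$-fan of an acyclic quiver of type $\widetilde A_2$.

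\subsection{Forward orbits}
Write $\upsilon_L$ for the largest size of a forward orbit of $\pop_L$. For the weak order on a finite irreducible Coxeter group, $\upsilon_L$ is the Coxeter number \cite{Ungar,Defant}, and the same is true for Cambrian lattices \cite{BDH}. In these cases $\upsilon_L$ is bounded in terms of the rank and the sizes of the polygons. Truncating $\Sigma$ shows that pop-stack fans satisfy no such bound.

\begin{theorem}\label{thm:finite}
There are pop-stack fans $\Sigma_0,\Sigma_1,\ldots$ in $\RR^3$, each the normal fan of a polytope, whose ray links have uniformly bounded size and such that $\Sigma_k$ has a pop-stack orbit of size at least $k+2$.
\end{theorem}

It was asked in \cite[Section~10.2]{BDH} whether $\upsilon_{L'}\le\upsilon_L$ for every lattice quotient $L'$ of a finite lattice $L$. A separate, elementary construction gives a negative answer.

\begin{theorem}\label{thm:quotient}
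For every $m\ge1$, there are a finite lattice $L$ and a lattice quotient $L'$ of $L$ with $\upsilon_L\le4$ and $\upsilon_{L'}\ge m+2$. On the other hand, if $\upsilon_L\le3$, then $\upsilon_{L'}\le3$ for every lattice quotient $L'$ of $L$.
\end{theorem}

\subsection{Organization}
Section~\ref{sec:fans} defines pop-stack fans and relates them to algebras. Section~\ref{sec:triangulation} constructs the basic subdivision, and Section~\ref{sec:punctured} iterates it to prove Theorem~\ref{thm:main}. We prove Theorems~\ref{thm:finite} and~\ref{thm:quotient} in Section~\ref{sec:orbits} and end with two questions in Section~\ref{sec:future}.

\section{Fans and Torsion Classes}\label{sec:fans}

\subsection{Pop-stack fans}
Our fans live in $\RR^n$ and may be infinite. They are always \emph{nonsingular}, meaning that each maximal cone is generated by a basis of $\ZZ^n$. Maximal cones are \emph{chambers}, and their facets are \emph{walls}. The \emph{link} $\Sigma/\tau$ of a cone $\tau\in\Sigma$ is the fan in $\RR^n/\RR\tau$ formed by the images of the cones that contain $\tau$.

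Following \cite{AHIKM1,AHIKM2}, a fan is \emph{sign-coherent} with respect to a chamber $C$ if $-C$ is a chamber, every wall lies in exactly two chambers, and every cone lies in one of the orthants determined by the generators of $C$. A finite complete fan of rank two is sign-coherent with respect to $C$ as soon as $C$ and $-C$ are chambers.

\begin{definition}\label{def:pop}
A \emph{pop-stack fan} is a fan $\Sigma$ with a distinguished chamber $C$ such that, for every $\tau\in\Sigma$, the link $\Sigma/\tau$ is sign-coherent with respect to a chamber that contains the image of $C$. We write $\tau^+$ and $\tau^-$ for the chambers of $\Sigma$ that correspond to this chamber and to its negative.
\end{definition}

Taking $\tau$ to be a wall, we see that $C$ lies on one side of each wall. A wall of a chamber $\sigma$ is a \emph{lower wall} if $C$ and $\sigma$ lie on the same side of it. Let $\tau$ be the intersection of $\sigma$ with all of its lower walls. Then $\sigma=\tau^+$, and we define $\pop(\sigma)=\tau^-$.

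\begin{lemma}\label{lem:rays}
Let $\Sigma$ be a finite complete fan in $\RR^3$ that is sign-coherent with respect to $C$. Suppose that the link of each ray has two opposite chambers, one of which contains the image of $C$. Then $\Sigma$ is a pop-stack fan.
\end{lemma}

\begin{proof}
Only the walls remain to be checked. A wall becomes a ray $\ell$ in the link of either of its rays. Neither $\ell$ nor $-\ell$ meets the interior of the two opposite chambers, so $C$ lies on one side of the wall.
\end{proof}

\subsection{The fan of an algebra}
Let $\Lambda$ be a basic finite-dimensional algebra over an algebraically closed field. The cones of $\Sigma(\Lambda)$ are generated by the $g$-vectors of the indecomposable summands of $2$-term presilting complexes \cite{DIJ}. We take $C$ to be the cone of $\Lambda$. The next two propositions restate known facts. They explain the conditions in Theorem~\ref{thm:main} and are not used in its proof.

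\begin{proposition}
The fan $\Sigma(\Lambda)$ is a pop-stack fan. If $\Lambda$ is $\tau$-tilting finite, then $\pop$ agrees with $\pop_{\tors\Lambda}$ under the bijection between chambers and torsion classes.
\end{proposition}

\begin{proof}
Every $g$-fan is sign-coherent \cite{AHIKM1}. By \cite[Theorem~4.11]{AHIKM1}, the link of $\tau$ is the $g$-fan of an algebra $\Lambda_\tau$, and its distinguished chamber comes from the Bongartz completion of $\tau$. This completion is the largest one, so all of its walls through $\tau$ are lower walls \cite[Theorem~6.11]{DIJ}. Hence its image contains the image of $C$. In the finite case, the interval $[\tau^-,\tau^+]$ is isomorphic to $\tors\Lambda_\tau$ \cite{Jasso}, and the coatoms of that lattice have meet $0$. This gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:size}
If $g_1,\ldots,g_n$ are the primitive generators of a chamber of $\Sigma(\Lambda)$ and $d_1,\ldots,d_n$ is the dual basis, then $\|d_i\|_1\le(\dim\Lambda)\|g_i\|_1$.
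\end{proposition}

\begin{proof}
Let $T_i$ be the minimal presilting complex with $g$-vector $g_i$. Its two terms have $\|g_i\|_1$ indecomposable summands in total. Up to sign, $d_i$ is the dimension vector of the brick that labels the wall opposite to $g_i$. This brick is a quotient of $H^0(T_i)$ or a submodule of $H^{-1}(\nu T_i)$, where $\nu$ is the Nakayama functor \cite{AsaiSemibricks}. Both modules have dimension at most $(\dim\Lambda)\|g_i\|_1$.
\end{proof}

\section{A Self-Reproducing Triangulation}\label{sec:triangulation}

\subsection{Admissible triangulations}
We identify a point $u=(x,y)\in\RR^2$ with the ray through $(x,y,1)$. When $u$ is rational, we write $\hat u$ for the primitive lattice vector on this ray. Set $e_1=(1,0,0)$ and $e_2=(0,1,0)$.

A triangle is \emph{unimodular} if the primitive vectors of its vertices form a basis of $\ZZ^3$. To \emph{subdivide} an edge $uu'$ of a unimodular triangulation, we insert the point with vector $\hat u+\hat u'$ and join it to the third vertex of each triangle containing the edge. The result is again unimodular.

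The \emph{steepness} of a line is the negative of its slope, with vertical lines having steepness $\infty$. A line is \emph{full} at a vertex if it contains two edges incident to that vertex.

\begin{definition}
A unimodular triangulation of $\RR^2$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item every edge has steepness in $[0,\infty]$, and
\item at each vertex, the least steep and the steepest of the lines spanned by incident edges are both full.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:angles}
Suppose that (i) holds, and let $u$ be a vertex. Then the first quadrant based at $u$ lies in a single angle of the triangulation, and so does the third quadrant. These two angles are opposite if and only if (ii) holds at $u$.
\end{lemma}

\begin{proof}
By (i), each edge leaves $u$ in the closed second or fourth quadrant. The angle containing the first quadrant is bounded by the least steep edge in the fourth quadrant and the steepest edge in the second. The angle containing the third quadrant is bounded by the least steep edge in the second quadrant and the steepest edge in the fourth. The lemma follows.
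\end{proof}

The lines $x=k$, $y=k$, and $x+y=k$ with $k\in\ZZ$ form an admissible triangulation, which we call the \emph{grid}. Let
\[R=[1,5]\times[-1,2].\]
We let $M$ act on points through its action on rays.

\begin{proposition}\label{prop:key}
There is an admissible triangulation $\T$, obtained from the grid by finitely many edge subdivisions at interior points of $R$, such that $M$ sends each grid triangle in $R$ to a triangle of $\T$. Moreover, $M(R)$ lies in the interior of $R$ and in the quadrant $x,y\ge0$.
\end{proposition}

The rest of this section is devoted to the proof.

\subsection{The construction}
Put $z=(3,1)$ and $q=(4,0)$. Starting from the grid, perform the fourteen subdivisions in Table~\ref{table} from top to bottom. Figure~\ref{figure} shows the result.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l|c|c}
new vertex & on the edge & joined to & full lines & other edges\\\hline
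$v_1=(2,3/2)$ & $(2,1),\ (2,2)$ & $(1,2),\ z$ & $1/2,\ \infty$ & $3/4,\ 1$\\
$v_2=(3,1/2)$ & $(3,0),\ z$ & $(2,1),\ q$ & $1/2,\ \infty$ & $1$\\
$v_3=(4,1/2)$ & $(4,1),\ q$ & $(5,0),\ z$ & $1/2,\ \infty$ & none\\
$v_4=(4,1/3)$ & $v_3,\ q$ & $(5,0),\ z$ & $1/3,\ \infty$ & $2/3$\\
$v_5=(3,2/3)$ & $v_2,\ z$ & $(2,1),\ q$ & $1/3,\ \infty$ & $2/3,\ 1$\\
$v_6=(7/2,1/2)$ & $z,\ q$ & $v_4,\ v_5$ & $1/3,\ 1$ & $1/2,\ 3/5$\\
$v_7=(5/2,1)$ & $(2,1),\ z$ & $v_1,\ v_5$ & $0,\ 1$ & $1/2,\ 2/3$\\
$v_8=(11/4,3/4)$ & $(2,1),\ v_5$ & $v_2,\ v_7$ & $1/3,\ 1$ & none\\
$v_9=(7/2,0)$ & $(3,0),\ q$ & $(4,-1),\ v_2$ & $0,\ 2$ & $1$\\
$v_{10}=(10/3,1/3)$ & $v_2,\ q$ & $v_5,\ v_9$ & $1/2,\ 2$ & $1$\\
$s=(16/5,3/5)$ & $v_5,\ v_6$ & $z,\ q$ & $1/3,\ 2$ & $3/4$\\
$v_{11}=(13/4,1/2)$ & $v_5,\ q$ & $v_{10},\ s$ & $2/3,\ 2$ & none\\
$r=(3,3/4)$ & $v_5,\ z$ & $v_7,\ s$ & $1/2,\ \infty$ & in $(1/2,3/4]$\\
$p=(8/3,1)$ & $v_7,\ z$ & $v_1,\ r$ & $0,\ 3/4$ & in $(0,3/4)$
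\end{tabular}
\medskip
\caption{The first fourteen subdivisions. The last two columns refer to the finished triangulation $\T$. They give the steepnesses of two full lines at the vertex and of all edges not on those lines.}\label{table}
\end{table}

\begin{figure}[ht]
\begin{tikzpicture}[scale=3]
\fill[yellow!45] (3,1)--(8/3,1)--(4,0)--cycle;
\begin{scope}
\clip (1,-1) rectangle (5,2);
\foreach \k in {1,...,6}{\draw[gray] (1,\k-1)--(5,\k-5);}
\end{scope}
\foreach \k in {1,...,5}{\draw[gray] (\k,-1)--(\k,2);}
\foreach \k in {-1,...,2}{\draw[gray] (1,\k)--(5,\k);}
\draw[blue] (1,2)--(5,0) (2,1)--(4,0) (2,1)--(5,0) (3,1)--(4,-1)
(3,1)--(4,1/3) (2,3/2)--(7/2,0) (2,3/2)--(4,0) (5/2,1)--(4,0)
(5/2,1)--(3,3/4) (3,2/3)--(10/3,1/3);
\fill (3,1) circle (.012) node[above right] {$z$};
\fill (8/3,1) circle (.012) node[above] {$p$};
\fill (4,0) circle (.012) node[below left] {$q$};
\fill (3,3/4) circle (.012) node[above right,inner sep=1pt] {$r$};
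\fill (16/5,3/5) circle (.012) node[above right,inner sep=1pt] {$s$};
\end{tikzpicture}
\caption{The rectangle $R$ after the subdivisions in Table~\ref{table}, with $\Delta$ shaded.}\label{figure}
\end{figure}

All remaining subdivisions take place inside the triangle $\Delta$ with vertices $z,p,q$. The vectors $\hat z=(3,1,1)$, $\hat p=(8,3,3)$, and $\hat q=(4,0,1)$ form a basis of $\ZZ^3$, and
\begin{equation}\label{eq:basis}
\hat r=\hat p+\hat q,\qquad \hat s=\hat p+2\hat q,\qquad e_1=3\hat z-\hat p,\qquad e_2=4\hat z-\hat p-\hat q.
\end{equation}
Write $[a,b]$ for the ray through $\hat z+a\hat p+b\hat q$. In this chart, $\Delta$ is the quadrant $a,b\ge0$ together with its points at infinity. The points $p,r,s,q$ lie at infinity in the directions $(1,0),(1,1),(1,2),(0,1)$, respectively. We have $z=[0,0]$ and $v_6=[0,1]$.

For $a\ge0$, let $F_a$ be the following collection of triangles:
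\begin{gather*}
\{p,r,[a,a]\},\qquad \{r,[a,b],[a,b+1]\}\ \ (a\le b<2a),\qquad \{r,s,[a,2a]\},\\
\{s,[a,2a],[a,2a+1]\},\qquad \{s,q,[a,2a+1]\}.
\end{gather*}
At this stage, $\Delta$ is triangulated by $F_0$. Given $F_a$, subdivide the edge from $s$ to $[a,2a]$, then the edge from $s$ to $[a,2a+1]$, and then the edges from $r$ to $[a,b]$ for $b=a,\ldots,2a$, in that order. This replaces $F_a$ by $F_{a+1}$ together with the triangles
\begin{equation}\label{eq:newgrid}
\{[a,b],[a,b+1],[a+1,b+1]\},\quad \{[a,b+1],[a+1,b+1],[a+1,b+2]\}\qquad(a\le b<2a)
\end{equation}
and the five triangles
\begin{gather*}
\{[a,2a],[a+1,2a+1],[a+1,2a+2]\},\qquad \{[a,2a],[a,2a+1],[a+1,2a+2]\},\\
\{[a,2a+1],[a+1,2a+2],[a+1,2a+3]\},\\
\{p,[a,a],[a+1,a+1]\},\qquad \{q,[a,2a+1],[a+1,2a+3]\}.
\end{gather*}
Do this for $a=0,1,\ldots,9$. Finally, subdivide the edge from $[0,0]$ to $[1,2]$. The new vertex is $[\frac12,1]$, and it is joined to $[0,1]$ and $[1,1]$. Let $\T$ be the resulting unimodular triangulation.

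\subsection{Verification}

\begin{lemma}\label{lem:admissible}
The triangulation $\T$ is admissible.
\end{lemma}

\begin{proof}
We begin with (i). For edges that do not meet the interior of $\Delta$, this is read off from the coordinates in Table~\ref{table}. Every other edge lies on a line along which one of $a$, $b$, $b-a$, $b-2a$ is a constant integer. A line has negative steepness exactly when its plane meets the relative interior of $\cone(e_1,e_2)$. By \eqref{eq:basis}, this relative interior is the open segment from $[-\frac13,0]$ to $[-\frac14,-\frac14]$. None of the four functions takes an integer value there, so (i) holds.

We check (ii) in four cases.

\medskip\noindent{\bf Case 1.} At a grid vertex, the horizontal and vertical lines are full, so (ii) follows from (i).

\medskip\noindent{\bf Case 2.} At $v_i$ with $i\ne6$, all edge directions are determined by the first three columns of Table~\ref{table}. They give the steepnesses in the last two columns, so (ii) holds.

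\medskip\noindent{\bf Case 3.} Consider the four remaining vertices on the boundary of $\Delta$.
\begin{itemize}
\item The vertex $v_6$ is joined to $v_4$ and $[1,3]$ with steepness $1/3$, and to $z$ and $q$ with steepness $1$. Its edges to $[1,2]$ and $[\frac12,1]$ have steepnesses $1/2$ and $3/5$.
\item The vertex $s$ is joined to $v_5$ and $[10,21]$ with steepness $1/3$, to $v_{11}$ and $[10,20]$ with steepness $2$, and to $r$ and $q$ with steepness $3/4$.
\item The vertex $r$ is joined to $v_5$ and $[10,10]$ vertically, to $v_7$ and $[10,11]$ with steepness $1/2$, and to $p$ and $s$ with steepness $3/4$. Its edges to $[10,b]$ with $12\le b\le20$ lie between those to $[10,11]$ and to $s$.
\item The vertex $p$ is joined to $v_7$ and $z$ horizontally, and to $v_1$ and $r$ with steepness $3/4$. Its other edges lie between those to $z$ and to $r$.
\end{itemize}
Thus (ii) holds at these vertices.

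\medskip\noindent{\bf Case 4.} Consider a vertex in the interior of $\Delta$. At $[\frac12,1]$, there are just four edges, and they lie on two full lines. The other interior vertices are the integer points $[a,b]$ with $1\le a\le10$ and $a\le b\le2a+1$. We apply Lemma~\ref{lem:angles} using the line through the vertex in the direction $e_1+e_2=7\hat z-2\hat p-\hat q$. In the $(a,b)$-chart, this line has slope $t=(7b+1)/(7a+2)$. The lists of triangles above give the following data, with all slopes measured in that chart.
\[
\begin{array}{c|c|c|c}
\text{vertex} & \text{two full lines} & \text{possible other edges} & \text{range of }t\\\hline
b=a & 0,\ 1 & \infty & (0,1)\\
a<b<2a & 1,\ \infty & 0 & (1,2)\\
b=2a & 1,\ 2 & 0,\ \infty & (1,2)\\
b=2a+1 & 2,\ \infty & 1 & (2,\infty)
\end{array}
\]
When $a=10$, the lines of slopes $1$ and $2$ in the second column continue to $r$ and $s$. At $[1,1]$, the line of slope $0$ is full because of the final subdivision. In each row, $t$ lies between the slopes of the two full lines, and no other edge has its slope in that interval. The angles containing the directions $\pm(e_1+e_2)$ are therefore opposite, and (ii) follows.
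\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
All new vertices lie in the interior of $R$, and $\T$ is admissible by Lemma~\ref{lem:admissible}. The columns of $M$ are $\hat r$, $\hat q$, and $\hat z+5\hat r+2\hat q$. Hence
\begin{equation}\label{eq:M}
M(x,y)=[x+5,\ x+y+7].
\end{equation}
The grid triangles in $R$ are sent to the triangles \eqref{eq:newgrid} with $6\le a\le9$ and $a+1\le b\le a+3$. These belong to $\T$. Finally, $M(R)\subseteq\Delta$, and $\Delta$ lies in the interior of $R$ and in the quadrant $x,y\ge0$.
\end{proof}

\section{The Punctured Fan}\label{sec:punctured}

\subsection{Finite approximations}
Let $K$ be the cone over $R$, and put $K_k=M^kK$. Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:nested}
K_{k+1}\setminus\{0\}\subseteq\operatorname{int}K_k.
\end{equation}
Let $o=(1,-1,1)$ be the vector of the lower left corner of $R$, and set $C=\cone(e_1,e_2,-o)$.

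Start with the fan of orthants for the basis $e_1,e_2,o$. By star subdivisions of two-dimensional cones, insert the rays $o+ie_1+je_2$ with $0\le i\le4$ and $0\le j\le3$, in lexicographic order of $(i,j)$. The chambers of the resulting fan $\Sigma_0$ are
\begin{itemize}
\item the cones over the grid triangles in $R$;
\item the cones generated by a unit edge of $\partial R$ and its outward direction, which is $\pm e_1$ or $\pm e_2$;
\item the cones generated by a corner of $R$ and its two outward directions;
\item the four cones $\cone(\pm e_1,\pm e_2,-o)$.
\end{itemize}

Suppose that $\Sigma_k$ subdivides $K_k$ into the images under $M^k$ of the grid triangles in $R$. Define $\Sigma_{k+1}$ by replacing these with the images under $M^k$ of the triangles of $\T$ in $R$. By Proposition~\ref{prop:key}, this is a sequence of star subdivisions, and the supposition holds for $k+1$. Each of our star subdivisions inserts the sum of the generators of a two-dimensional cone. Such subdivisions preserve nonsingularity and projectivity, so every $\Sigma_k$ is nonsingular and is the normal fan of a polytope.

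For $u=(x,y)\in R$, let $\Omega_u=\RR\,(x,y,1)+\cone(e_1,e_2)$. Modulo the ray $u$, this is the first quadrant based at $u$.

\begin{lemma}\label{lem:C}
We have $M^{-k}C\subseteq(-1)^k\Omega_u$ for all $k\ge0$ and $u\in R$.
\end{lemma}

\begin{proof}
Modulo $(x,y,1)$, we have $-o\equiv(x-1)e_1+(y+1)e_2$, which settles the case $k=0$. We also have
\begin{align*}
M^{-1}e_1&=(-16,-5,3)\equiv-(16+3x)e_1-(5+3y)e_2,\\
M^{-1}e_2&=(-21,-8,4)\equiv-(21+4x)e_1-(8+4y)e_2.
\end{align*}
All four coefficients are negative on $R$, so $M^{-1}\Omega_{M(u)}\subseteq-\Omega_u$. Since $M(u)\in R$, the lemma follows by induction.
\end{proof}

\begin{proposition}\label{prop:finite}
Each $\Sigma_k$ is a pop-stack fan with distinguished chamber $C$.
\end{proposition}

\begin{proof}
The fan $\Sigma_k$ refines the fan of orthants and has $\pm C$ as chambers, so it is sign-coherent. We verify the hypothesis of Lemma~\ref{lem:rays} on rays by induction on $k$.

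We first claim that, at every grid vertex $u$ of $R$, the first and third quadrants are chambers of the link of $u$ in $M^{-k}\Sigma_k$. For $k=0$, this is clear from the list of chambers. For $k\ge1$, equation \eqref{eq:M} shows that $M(u)=[a,b]$ with $a<b<2a$. By Case~4 of Lemma~\ref{lem:admissible}, two of the angles of $\T$ at this vertex are $\pm\cone(\hat r,\hat q)=\pm M\cone(e_1,e_2)$. This proves the claim.

Now consider $\Sigma_0$. The claim and Lemma~\ref{lem:C} deal with the grid vertices of $R$. The links of $\pm e_1$ contain $\pm\cone(e_2,-o)$, the links of $\pm e_2$ contain $\pm\cone(e_1,-o)$, and the link of $-o$ contains $\pm\cone(e_1,e_2)$. In each case one of the two chambers is the image of $C$.

In passing from $\Sigma_k$ to $\Sigma_{k+1}$, the only links that appear or change are those of the rays $M^k(u)$ with $u$ a vertex of $\T$ in $R$. If $u\in\partial R$, then the two quadrants in the claim are not subdivided, since $\T$ satisfies (i). If $u$ is in the interior of $R$, then Lemma~\ref{lem:angles} provides two opposite angles containing these quadrants. In both cases, Lemma~\ref{lem:C} shows that one of the two contains the image of $M^{-k}C$. Applying $M^k$ completes the induction.
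\end{proof}

\subsection{The limit}
The characteristic polynomial of $M$ is
\[f(t)=t^3-35t^2-36t-1=t(t+1)(t-36)-1.\]
It is irreducible over $\mathbb Q$ because $f(\pm1)\ne0$. Since $f(-1)=f(0)=f(36)=-1$ and $f(-1/2)>0$, its roots satisfy
\begin{equation}\label{eq:roots}
\lambda_1>36,\qquad -1<\lambda_2<-\tfrac12<\lambda_3<0,\qquad \lambda_1\lambda_2\lambda_3=1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal A$ be the finite set of cones over the triangles of $\T$ that lie in $R$ but not in $M(R)$. Let $\Sigma$ consist of the chambers of $\Sigma_0$ not contained in $K$, the cones $M^k\sigma$ with $k\ge0$ and $\sigma\in\mathcal A$, and all of their faces. Any two of these cones belong to a common $\Sigma_k$, so $\Sigma$ is an infinite nonsingular fan.

The matrix $M^2$ has positive entries, and $K_1\subseteq\RR^3_{\ge0}$. By the Perron--Frobenius theorem, $\bigcap_kK_k=\RR_{\ge0}\theta$. The vector $\theta$ is interior to every $K_k$ by \eqref{eq:nested}, so it lies in no cone of $\Sigma$. Every vector outside some $K_k$ lies in a cone of $\Sigma$. This proves (1).

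By compactness of the unit sphere, a closed cone that does not contain $\theta$ meets $K_k$ only at $0$ when $k$ is large. Applied to a nonzero cone $\tau\in\Sigma$, this shows that $\Sigma/\tau=\Sigma_k/\tau$ for large $k$. Moreover, $\Sigma$ has $\pm C$ as chambers, and each of its cones lies in an orthant. Proposition~\ref{prop:finite} now implies that $\Sigma$ is a pop-stack fan.

The smallest rational subspace containing $\theta$ is invariant under $M$, so it equals $\RR^3$ by the irreducibility of $f$. Thus a rational plane misses $\theta$ and meets some $K_k$ only at $0$. It is covered by the finitely many chambers of $\Sigma_k$ that are not contained in $K_k$, all of which belong to $\Sigma$. This proves (2).

Each ray link is a complete sign-coherent fan of rank two. By the main theorem of \cite{AHIKM2}, every such fan is the $g$-fan of a finite-dimensional algebra, which is necessarily $\tau$-tilting finite. By \eqref{eq:nested}, a ray lies in chambers of $M^k\mathcal A$ for at most two values of $k$, so the links have bounded size. This proves (3).

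Finally, let $\sigma\in\mathcal A$ have primitive generators $g_i$ and dual basis $d_i$. The corresponding vectors for $M^k\sigma$ are $M^kg_i$ and $(M^{\mathsf T})^{-k}d_i$. Since $Mg_i$ is nonzero and nonnegative, $\|M^kg_i\|$ is bounded below by a positive multiple of $\lambda_1^k$. By \eqref{eq:roots}, the matrix $M^{-1}$ is diagonalizable with spectral radius $1/|\lambda_3|=\lambda_1|\lambda_2|$. Therefore
\[
\frac{\|(M^{\mathsf T})^{-k}d_i\|}{\|M^kg_i\|}=O(|\lambda_2|^k).
\]
As $|\lambda_2|<1$ and $\mathcal A$ is finite, this proves (4).
\end{proof}

\section{Maximum Sizes of Forward Orbits}\label{sec:orbits}

\subsection{Orbits in fans}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We use the fans $\Sigma_k$ of Section~\ref{sec:punctured}. Their ray links are uniformly bounded by \eqref{eq:nested}, as in the proof of Theorem~\ref{thm:main}(3).

Realize $\Sigma_k$ as the normal fan of a polytope, and regard a vector $\rho\in\operatorname{int}C$ as a linear functional on this polytope. On the face dual to a cone $\tau$, the functional $\rho$ attains its maximum only at $\tau^+$ and its minimum only at $\tau^-$. Every chamber other than $-C$ has a lower wall, so $\pop$ strictly decreases $\rho$ on such chambers. Hence every orbit ends at $-C$.

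A chamber $\sigma\ne C$ has at most two lower walls, so it shares a ray with $\pop(\sigma)$. If $\sigma\subseteq K_j$ with $1\le j\le k$, then \eqref{eq:nested} gives $\pop(\sigma)\subseteq K_{j-1}$. An orbit that starts in $K_k$ therefore contains at least $k+1$ chambers in $K$, and it also contains $-C$.
\end{proof}

\subsection{Orbits in lattice quotients}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Let $L'$ have elements $\hat0$, $x_0$, and $a_i,b_i,x_i,z_i$ for $1\le i\le m$, with cover relations
\[
\hat0\lessdot x_0,\qquad x_{i-1}\lessdot a_i\lessdot x_i,\qquad x_{i-1}\lessdot b_i\lessdot x_i,\qquad \hat0\lessdot z_i\lessdot a_i.
\]
Without the elements $z_i$, this is a stack of diamonds with a new minimum, which is a lattice. Inserting an element $z_i$ whose only covers are $\hat0\lessdot z_i\lessdot a_i$ preserves the lattice property. We have $\pop_{L'}(x_i)=x_{i-1}$ and $\pop_{L'}(x_0)=\hat0$, so $\upsilon_{L'}\ge m+2$.

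Let $L$ be obtained from $L'$ by doubling each of the disjoint intervals $[a_i,x_i]$ in the sense of Day \cite{Day}. Then $L$ is a lattice, and collapsing the doubled elements is a surjective lattice homomorphism $L\to L'$. Write $a_i,x_i$ for the lower copies and $a_i',x_i'$ for the upper copies, and put $x_0'=x_0$. The elements of $L$ other than $\hat0$ and the atoms behave as follows:
\[
\begin{array}{c|ccccc}
\text{element} & a_i & a_i' & x_i' & b_i & x_i\\\hline
\text{lower covers} & x_{i-1}',\,z_i & a_i & a_i',\,x_i & x_{i-1}' & a_i,\,b_i\\
\text{image under }\pop_L & \hat0 & a_i & a_i & x_{i-1}' & x_{i-1}'
\end{array}
\]
Three applications of $\pop_L$ send every element to $\hat0$, so $\upsilon_L\le4$.

For the second assertion, let $\pi\colon L\to L'$ be any surjective homomorphism of finite lattices. It sends a lower cover of $w$ either to $\pi(w)$ or to a lower cover of $\pi(w)$. Hence
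\[\pop_{L'}(\pi(w))\le\pi(\pop_L(w))\qquad\text{for all }w\in L.\]
If $w$ is the minimum of its fiber, then $\pi$ induces a bijection between the lower covers of $w$ and those of $\pi(w)$ \cite[Section~9.1]{BDH}, so equality holds. Given $x\in L'$, let $w$ be the minimum of $\pi^{-1}(x)$. Then
\[(\pop_{L'})^2(x)=\pop_{L'}(\pi(\pop_L(w)))\le\pi((\pop_L)^2(w)).\]
If $\upsilon_L\le3$, the right-hand side is $\hat0$, so $\upsilon_{L'}\le3$.
\end{proof}

\section{Future Directions}\label{sec:future}

The main problem left open is realization.

\begin{question}
Is the fan $\Sigma$ of Theorem~\ref{thm:main} the $g$-fan of a finite-dimensional algebra?
\end{question}

A positive answer would disprove Demonet's conjecture. A negative answer would require an obstruction that is not detected by the links, by finiteness on rational planes, or by Proposition~\ref{prop:size}. We also do not know whether the finite fans $\Sigma_k$ are realizable. This suggests a specific form of the realization problem of \cite{AHIKM1,AHIKM2}.

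\begin{question}
Is every finite complete pop-stack fan in $\RR^3$ the $g$-fan of a finite-dimensional algebra?
\end{question}

\begin{thebibliography}{AHIKM3}

\bibitem[AHIKM1]{AHIKM1} T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase, and Y.~Mizuno, \emph{Fans and polytopes in tilting theory I: Foundations}, arXiv:2203.15213.

\bibitem[AHIKM2]{AHIKM2} T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase, and Y.~Mizuno, \emph{Fans and polytopes in tilting theory II: $g$-fans of rank 2}, arXiv:2301.01498.

\bibitem[AHIKM3]{AHIKM3} T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase, and Y.~Mizuno, \emph{Fans and polytopes in tilting theory III: Classification of convex $g$-fans of rank 3}, arXiv:2508.18678.

\bibitem[Asa20]{AsaiSemibricks} S.~Asai, \emph{Semibricks}, Int. Math. Res. Not. IMRN \textbf{2020}, no.~16, 4993--5054.

\bibitem[Asa21]{AsaiWalls} S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021).

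\bibitem[BDH]{BDH} E.~Barnard, C.~Defant, and E.~J. Hanson, \emph{Pop-stack operators for torsion classes and Cambrian lattices}, arXiv:2312.03959.

\bibitem[CH12]{CH} M.~Cuntz and I.~Heckenberger, \emph{Finite Weyl groupoids of rank three}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1369--1393.

\bibitem[Day70]{Day} A.~Day, \emph{A simple solution to the word problem for lattices}, Canad. Math. Bull. \textbf{13} (1970), 253--254.

\bibitem[Def22]{Defant} C.~Defant, \emph{Pop-stack-sorting for Coxeter groups}, Comb. Theory \textbf{2} (2022).

\bibitem[Dem17]{Demonet} L.~Demonet, \emph{Combinatorics of mutations in representation theory}, habilitation thesis, 2017.

\bibitem[DIJ19]{DIJ} L.~Demonet, O.~Iyama, and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN \textbf{2019}, no.~3, 852--892.

\bibitem[IOPR22]{IOPR} N.~Istrati, A.~Otiman, M.~Pontecorvo, and M.~Ruggiero, \emph{Toric Kato manifolds}, J. \'Ec. polytech. Math. \textbf{9} (2022).

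\bibitem[Jas15]{Jasso} G.~Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. IMRN \textbf{2015}, no.~16, 7190--7237.

\bibitem[MP]{MP} K.~Mousavand and C.~Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem[Ung82]{Ungar} P.~Ungar, \emph{$2N$ noncollinear points determine at least $2N$ directions}, J. Combin. Theory Ser. A \textbf{33} (1982), 343--347.

\end{thebibliography}
\end{document}
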